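\documentclass[psamsfonts]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}

\title[]{Nonnegative Ricci curvature and the sharp order of the escape rate gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\epsilon(n)$ be the optimal constant such that every open $n$-manifold of nonnegative Ricci curvature and escape rate less than $\epsilon(n)$ has a virtually abelian fundamental group. Pan proved that $\epsilon(n)>0$. We show that for large $n$, $\epsilon(n)$ lies between two universal multiples of $\sqrt{\log n}/n$. In particular, no gap holds uniformly in all dimensions.
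\end{abstract}

\maketitle

A closed manifold with $\Ric\ge0$ has a virtually abelian fundamental group \cite{CG}. For an open manifold $M$ with $\Ric\ge 0$, finitely generated subgroups of $\pi_1(M)$ are only virtually nilpotent \cite{Mil,Gro}, and every finitely generated virtually nilpotent group occurs \cite{Wei,Wilk}.

Pan \cite{Pan1} introduced an invariant that detects the difference. For $\gamma\in\pi_1(M,p)$, let $c_\gamma$ be a shortest loop at $p$ in the class $\gamma$ and let $|\gamma|$ be its length. The \textit{escape rate} is
$$E(M,p)=\limsup_{|\gamma|\to\infty}\frac{\max_{x\in c_\gamma}d(p,x)}{|\gamma|}\in[0,1/2].$$
He proved that $\pi_1(M)$ is virtually abelian if $E(M,p)=0$ \cite{Pan1}, and then if $E(M,p)$ is below a positive constant depending on $n=\dim M$ \cite{Pan2}. The proof uses compactness arguments for asymptotic cones and gives no estimate of this constant. The gap was applied by Huang \cite{Hua}. Later criteria for virtual abelianness assume conditions on the asymptotic cones of the universal cover \cite{Pan3,Pan4}, or sublinear diameter growth and $n<12$ \cite{NPZ}. To our knowledge, no explicit gap was known, and it was not known whether the gap must depend on $n$.

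In this paper, we determine the gap up to universal factors.

\begin{thmA}
There is a universal constant $c>0$ with the following property. If $(M,p)$ is an open $n$-manifold with $n\ge2$, $\Ric\ge0$, and
$$E(M,p)\le c\,\frac{\sqrt{\log n}}{n},$$
then $\pi_1(M,p)$ is virtually abelian.
\end{thmA}

\begin{thmB}
There are universal constants $C$ and $n_0$ such that for each $n\ge n_0$, there is an open $n$-manifold $(M,p)$ of $\Ric>0$ whose fundamental group is the integer Heisenberg group and
$$E(M,p)\le C\,\frac{\sqrt{\log n}}{n}.$$
\end{thmB}

Both statements hold for any choice of the loops $c_\gamma$. We do not optimize $c$, $C$, or $n_0$.

The proof of Theorem A replaces asymptotic cones by the heat flow. For $\omega\in H^1(M;\R)$, let $Q_t(\omega)$ be the least energy of a closed form in the class $\omega$, measured with the heat kernel from $p$ at time $t$. By Bochner's formula, the growth of $Q_t$ controls how far the minimizers are from being parallel. When $E(M,p)<\delta\le n^{-3/4}$, one half of the argument runs as follows, on a finite cover:

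$\pi_1(M)$ is not virtually abelian;\\
$\Rightarrow$ a nonzero element of $\Lambda^2H^1(M;\R)$ has a primitive of controlled size;\\
$\Rightarrow$ the minimizers are quantitatively non-parallel;\\
$\Rightarrow$ $Q_t$ grows at least like $t^{c/n}$ (Proposition \ref{lower}).

The other half shows that $Q_t$ grows at most like $t^{Cn\delta^2/\log n}$ (Proposition \ref{upper}). Comparing the exponents gives Theorem A. From \cite{Pan1,Pan2} we keep the idea of cutting $\gamma$ at orbit points near its geodesic. Coupling the Hopf--Lax formula with the heat flow is a known technique; see \cite{Kuw}. In a related direction, Brena and Bru\`e \cite{BB} showed that on Cayley graphs, Wasserstein contraction of the random walk excludes nilpotent groups that are not virtually abelian.

The examples in Theorem B start from a warped product of the type used by Nabonnand and Wei \cite{Nab,Wei}. As in \cite[Section 6]{Per}, a sphere of large dimension essentially turns $\Ric\ge0$ into a parabolic inequality. At each scale we then insert a tube in which a geodesic loop can travel cheaply while staying close to $p$. A low wall around each tube keeps the loop from using the tubes at larger scales.

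Section \ref{sec_pre} collects preliminaries. Section \ref{sec_norm} compares $Q_t$ with the lengths of loops. Sections \ref{sec_lower} and \ref{sec_upper} prove the two growth estimates and Theorem A. The examples are built in Section \ref{sec_ex}, and Theorem B is proved in Section \ref{sec_rate}.

\tableofcontents

\section{Preliminaries}\label{sec_pre}

\noindent\textbf{1.1 Heat flow}

We write $P_t=e^{t\Delta}$, acting on functions and on measures. Below, (1) and (2) are the Bakry--\'Emery and Bakry--Ledoux estimates \cite{BL,BGL}, (3) is Wang's Harnack inequality \cite{Wang}, and (4) follows from the comparison theorem for the radial part of Brownian motion \cite[Chapter 3]{Hsu}. They extend from compactly supported functions to the stated class by cutting off.

\begin{thm}\label{heat}
Let $X$ be a complete manifold with $\Ric\ge0$ and $\dim X\le n$. Let $f$ be locally Lipschitz with $|\nabla f|$ of polynomial growth, and let $h\ge0$. Then\\
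(1) $|\nabla P_tf|\le P_t|\nabla f|$;\\
(2) $P_t|\nabla f|^2-|\nabla P_tf|^2\ge2\int_0^tP_{t-s}|\nabla^2P_sf|^2ds\ge\frac{2t}{n}(\Delta P_tf)^2$;\\
(3) $(P_th)^2(x)\le e^{d(x,y)^2/2t}P_t(h^2)(y)$;\\
(4) $P_t(d_x^2)(x)\le2nt$ and $P_t(e^{ad_x^2})(x)\le(1-4at)^{-n/2}$ for $0\le 4at<1$, where $d_x=d(x,\cdot)$.
\end{thm}

Combining (1) and (3), we have
\begin{equation}\label{harnack}
|\nabla P_tf|^2(x)\le e^{d(x,y)^2/2t}P_t|\nabla f|^2(y).
\end{equation}

\noindent\textbf{1.2 Energy of cohomology classes}

Let $(M,p)$ be complete with $\Ric\ge0$ and finitely generated $\Gamma=\pi_1(M,p)$, and let $(\widetilde M,\tp)$ be its universal cover. We identify $\Gamma$-invariant objects on $\widetilde M$ with objects on $M$. We put
$$V=H_1(\Gamma;\R),\qquad \varrho=d(\cdot,\Gamma\tp),\qquad \mu_t=P_t\delta_p.$$
A function $f$ on $\widetilde M$ has \textit{class} $\omega\in V^*=\mathrm{Hom}(\Gamma,\R)$ if $f(\gamma x)=f(x)+\omega(\gamma)$. It is \textit{tame} if it is locally Lipschitz and $|\nabla f|/(1+\varrho)$ is bounded. The heat flow preserves both properties. Assume that every class contains a tame function; this will be checked in Lemma \ref{extension}. We define
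$$Q_t(\omega)=\inf\Big\{\int_M|\nabla f|^2d\mu_t\ \Big|\ f\in W^{1,2}_{loc}\text{ has class }\omega\Big\}.$$
Since $M$ is complete and $\mu_t$ is finite, truncation and cutoff show that $C_c^\infty(M)$ is dense, in the energy seminorm, among functions of finite energy on $M$. Hence tame functions give the same infimum.

By orthogonal projection and elliptic regularity, the infimum is attained by a unique smooth gradient field $W_{t,\omega}$. It is $L^2(\mu_t)$-orthogonal to the gradients of all finite energy functions on $M$; in particular, it is divergence free for $\mu_t$. It depends linearly on $\omega$, so $Q_t$ is a quadratic form.

\begin{lem}\label{bochner}
$Q_t$ is nondecreasing in $t$. At each $t$ where it is differentiable,
$$Q_t'(\omega)\ge2\int|\nabla W_{t,\omega}|^2d\mu_t.$$
\end{lem}

\begin{proof}
For tame $f$ of class $\omega$ and $0<h<t$, we integrate Theorem \ref{heat}(2) against $\mu_{t-h}$ and obtain
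$$Q_{t-h}(\omega)+2\int_0^h\!\!\int|\nabla^2P_sf|^2d\mu_{t-s}\,ds\le\int|\nabla f|^2d\mu_t.$$
This gives monotonicity. Now choose $f$ with energy at most $Q_t(\omega)+h^2$. For some $s\in(0,h)$, the field $Y_h=\nabla P_sf$ satisfies
$$\int|Y_h|^2d\mu_{t-s}\le Q_t(\omega)+h^2,\qquad 2\int|\nabla Y_h|^2d\mu_{t-s}\le\frac{Q_t(\omega)-Q_{t-h}(\omega)}{h}+h.$$
As $h\to0$, a subsequence converges weakly in $W^{1,2}_{loc}$ to the gradient of a function of class $\omega$. By lower semicontinuity, the limit is $W_{t,\omega}$ and satisfies the estimate.
\end{proof}

\noindent\textbf{1.3 The Heisenberg group}

Let $H=\R^2\times\R$ be the Heisenberg group, with coordinates $(v,z)$ and left-invariant forms $dv_1$, $dv_2$, and $\theta=dz-\frac12(v_1dv_2-v_2dv_1)$. Let $d_{cc}$ be the Carnot--Carath\'eodory distance given by $|dv|^2$ on $\ker\theta$. A minimal geodesic of length $\ell$ projects to a segment or a circular arc of curvature at most $2\pi/\ell$. This curvature is the multiplier $|\partial\ell/\partial z|$ in Dido's problem \cite[Chapter 1]{Mon}, so $d_{cc}(e,\cdot)^2$ is $4\pi$-Lipschitz in $z$. Comparing any curve $\sigma$ from $e$ to $\gamma\ne e$ with the horizontal lift of its projection, we obtain
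\begin{equation}\label{dido}
d_{cc}(e,\gamma)\le\int|\dot v|+\frac{4\pi}{d_{cc}(e,\gamma)}\int|\theta(\dot\sigma)|.
\end{equation}

\section{Almost Euclidean norms on cohomology}\label{sec_norm}

In Sections \ref{sec_norm}--\ref{sec_upper}, $n$ exceeds a universal constant, and $(M,p)$ is an open manifold with $\Ric\ge0$, $\dim M\le n$, infinite fundamental group, and
$$E(M,p)<\delta\le n^{-3/4}.$$
The letters $c,C$ denote positive universal constants. The symbol $o(1)$ denotes a quantity bounded by a function of $n$ alone that tends to $0$. The threshold for a radius or a time to be \textit{large} may depend on $M$.

The group $\pi_1(M)$ is finitely generated \cite{Sor}, \cite[Lemma 2.1]{Pan1}. By \cite{Mil,Gro}, we may pass to a finite cover and assume that $\Gamma$ is torsion-free nilpotent. This changes $\varrho$ by a bounded amount. Thus there is $R_0$ such that for $|\gamma|\ge R_0$,
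\begin{equation}\label{escape}
\text{some minimal geodesic from $\tp$ to $\gamma\tp$ lies in }\{\varrho\le\delta|\gamma|\}.
\end{equation}
Using an orbit point nearest to its midpoint, we can write
\begin{equation}\label{halve}
\gamma=\gamma_1\gamma_2,\qquad|\gamma_1|,|\gamma_2|\le\lambda|\gamma|,\qquad\lambda=1/2+\delta.
\end{equation}
We enlarge $R_0$ so that the elements with $|\gamma|\le R_0$ generate $\Gamma$. For $R\ge R_0$,
$$N_R(\omega)=\max_{0<|\gamma|\le R}|\omega(\gamma)|/|\gamma|$$
is a norm on $V^*$. The goal of this section is to show that it is almost equal to $\sqrt{Q_t}$ over a wide range of scales.

By \eqref{halve}, $N_{R/\lambda}\le(1+2\delta)N_R$. Iteration gives
\begin{equation}\label{doubling}
N_R\le N_{R'}\le(1+2\delta)(R'/R)^{4\delta}N_R\qquad\text{for }R'\ge R\ge R_0.
\end{equation}

\begin{lem}\label{extension}
For $\omega\in V^*$ and $R\ge R_0$, there is a tame $f$ of class $\omega$ with
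$$|\nabla f|\le(1+2\delta)N_R(\omega)\big(1+4\sqrt{\varrho/R}+4\varrho/R\big).$$
\end{lem}

\begin{proof}
We normalize $(1+2\delta)N_R(\omega)=1$. By \eqref{doubling}, $|\omega(\gamma)|\le|\gamma|+4\delta|\gamma|^2/R$ for all $\gamma$. With $\Phi(s)=s+s^2/R$, the function
$$f(x)=\min_{\gamma\in\Gamma}\{\omega(\gamma)+\Phi(d(x,\gamma\tp))\}$$
has class $\omega$. We may assume that $d(x,\tp)=\varrho(x)$. Let $\gamma$ be a minimizer and $s=d(x,\gamma\tp)$. Then $\Phi(s)\le\Phi(\varrho)+|\omega(\gamma)|$ and $|\gamma|\le s+\varrho$, which give $s^2\le4\varrho R+3\varrho^2$. The result follows from $|\nabla f|\le\Phi'(s)$.
\end{proof}

\begin{prop}\label{compare}
Let $t$ be large. If $t\le t'\le n^4t$ and $\sqrt t\le R\le n^2\sqrt t$, then $Q_{t'}=(1+o(1))N_R^2$ on $V^*$.
\end{prop}

\begin{proof}
For tame $f$ of class $\omega$, \eqref{harnack} gives
\begin{equation}\label{lipschitz}
|\nabla P_tf|\le e^{\varrho^2/4t}\,\|\nabla f\|_{L^2(\mu_t)}.
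\end{equation}
Integrating along geodesics of length at most $\sqrt t/n$ from $\tp$, we get $N_{\sqrt t/n}^2\le(1+o(1))Q_t$. Lemma \ref{extension} and $\int\varrho^2d\mu_t\le2nt$ give $Q_t\le(1+o(1))N^2_{n\sqrt t}$. The same estimates hold for $t'$. By \eqref{doubling}, changing $R$ by a bounded power of $n$ changes $N_R$ by a factor $1+o(1)$.
\end{proof}

\section{Energy growth from nilpotency}\label{sec_lower}

In this section, we assume that $\Gamma$ is not abelian and prove a lower bound for the growth of $Q_t$.

The Lie algebra of the Malcev completion of $\Gamma$ has a two-step quotient $V\oplus\R$ whose bracket is a nonzero skew form $\Omega$ on $V$. Hence, with $v:\Gamma\to V$ the natural map, there is $z:\Gamma\to\R$ such that
\begin{equation}\label{cocycle}
z(\gamma\gamma')=z(\gamma)+z(\gamma')+\tfrac12\Omega(v(\gamma),v(\gamma')).
\end{equation}
For large $t$, let $\|\cdot\|_t$ be the Euclidean norm on $V$ dual to $\sqrt{Q_t}$. Let $\|\Omega\|_t$ be the maximum of $\Omega$ on pairs of unit vectors. It is nondecreasing in $t$.

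\begin{prop}\label{lower}
For almost all large $t$, we have $\frac{d}{dt}\log\|\Omega\|_t\ge\frac{c}{nt}$.
\end{prop}

We first bound the central coordinate, and then extend it from the orbit.

\begin{lem}\label{center}
If $R$ is large and $|\gamma|\le R$, then $|z(\gamma)|\le\|\Omega\|_{R^2}R^2$.
\end{lem}

\begin{proof}
Let $Z(R)=\max_{|\gamma|\le R}|z(\gamma)|$. By Proposition \ref{compare}, $\|v(\gamma)\|_{R^2}\le(1+o(1))|\gamma|$ for $|\gamma|\le R$. Then \eqref{halve} and \eqref{cocycle} give
$$Z(R)\le2Z(\lambda R)+\tfrac15\|\Omega\|_{R^2}R^2$$
for large $R$. Since $2\lambda^2\le3/5$, iteration yields $Z(R)\le\frac12\|\Omega\|_{R^2}R^2+O(R^{3/2})$ as $R\to\infty$.
\end{proof}

We now fix a large $t$ and omit it from the notation for norms. We put
$$T=n^2t,\qquad R=K\sqrt{nt},$$
where $K$ is a large universal constant. By approximating the minimizers for a basis of $V^*$, we choose tame functions $f_\omega$ of class $\omega$, linear in $\omega$, with $\int|\nabla f_\omega|^2d\mu_T\le(1+1/n)Q_T(\omega)$. Define $u:\widetilde M\to V$ by
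$$\omega(u)=P_Tf_\omega-P_Tf_\omega(\tp).$$
Then $u(\gamma x)=u(x)+v(\gamma)$. By \eqref{lipschitz} and Proposition \ref{compare}, the operator norm of $du$ satisfies
\begin{equation}\label{du}
\|du\|\le(1+o(1))e^{\varrho^2/4T}.
\end{equation}
In particular, $\|du\|\le2$ on $\{\varrho\le11R\}$.

\begin{lem}\label{primitive}
On $\{\varrho<R\}\subseteq M$ there is a $1$-form $\theta$ with $|\theta|\le C\|\Omega\|R$ such that, in the weak sense, $d\theta(X,Y)=-\Omega(du(X),du(Y))$.
\end{lem}

\begin{proof}
For $x\in\widetilde M$ with $\varrho(x)<R$, we define
$$\zeta(x)=\min_{d(x,\gamma\tp)\le10R}\Big\{z(\gamma)+\tfrac12\Omega(v(\gamma),u(x))+100\|\Omega\|\,d(x,\gamma\tp)^2\Big\}.$$
By \eqref{cocycle}, $\zeta(\gamma x)=z(\gamma)+\zeta(x)+\frac12\Omega(v(\gamma),u(x))$. Thus $\theta=d\zeta-\frac12\Omega(u,du)$ is $\Gamma$-invariant.

Suppose that $d(x,\tp)=\varrho(x)$. By Lemma \ref{center} and Proposition \ref{compare}, the first two terms in the braces are at most $242\|\Omega\|R^2$ and $22\|\Omega\|R^2$ in absolute value. Comparison with $\gamma=e$ shows that any minimizer has $d(x,\gamma\tp)\le2R$. Hence $\zeta$ is locally Lipschitz, and almost everywhere
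$$\theta=\tfrac12\Omega(u(\gamma\tp)-u,du)+100\|\Omega\|\,d\big(d(\cdot,\gamma\tp)^2\big)$$
for a minimizer $\gamma$. This gives the bound. The formula for $d\theta$ follows from the definition of $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Choose unit vectors $e_1,e_2\in V$ with $\Omega(e_1,e_2)=\|\Omega\|$. Let $\omega_i=\langle e_i,\cdot\rangle$, $u_i=\omega_i(u)$, $W_i=W_{t,\omega_i}$, and $W=(W_1,W_2)$.

\textbf{Claim:} Outside a set of $\mu_t$-measure $o(1)$, we have $|W_i|=1+o(1)$ and $\|du(W_i)-e_i\|=o(1)$.

By Theorem \ref{heat}(4), the right side of \eqref{du} is $o(1)$-close to $1$ in $L^2(\mu_t)$. By orthogonality, $\int\langle\nabla u_i,W_i\rangle d\mu_t=\int|W_i|^2d\mu_t=1$. It follows that $\nabla u_i-W_i$ and $|\nabla u_i|-1$ are $o(1)$ in $L^2(\mu_t)$. Outside a set of measure $o(1)$, we therefore have $|W_i|=1+o(1)$, $\langle du(W_i),e_i\rangle=1+o(1)$, and $\|du(W_i)\|\le1+o(1)$. This proves the claim.

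Let $\phi$ be a fixed smooth nonincreasing function, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\chi=\phi(4\varrho/R-1)\,\phi(|W|^2-3)$. On its support, $\varrho\le R/2$ and $|W|\le2$. Since $\mu_t(\varrho\ge R/4)\le32/K^2$, the claim gives
$$\int\chi\,\Omega(du(W_1),du(W_2))\,d\mu_t\ge\|\Omega\|/2.$$
The fields $W_i$ are divergence free for $\mu_t$. By Lemma \ref{primitive} and integration by parts, the left side equals
$$\int\theta\big((W_1\chi)W_2-(W_2\chi)W_1+\chi[W_1,W_2]\big)d\mu_t\le C\|\Omega\|\Big(K^{-2}+R\int|\nabla W|\,d\mu_t\Big).$$
We fix $K$ so that $CK^{-2}\le1/4$. Then $\int|\nabla W|^2d\mu_t\ge c/(nt)$.

Finally, $\|\Omega\|_s\ge\Omega(e_1,e_2)/(\|e_1\|_s\|e_2\|_s)$, with equality at $s=t$. At a point of differentiability, this gives
$$\tfrac{d}{dt}\log\|\Omega\|_t\ge\tfrac12\big(Q_t'(\omega_1)+Q_t'(\omega_2)\big).$$
Lemma \ref{bochner} completes the proof.
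\end{proof}

\section{Energy growth under small escape rate}\label{sec_upper}

Proposition \ref{compare} and \eqref{doubling} give $Q_t=O(t^{4\delta})$, which already yields a gap $c/n$. To reach the sharp order, we need an exponent that is quadratic in $\delta$.

\begin{prop}\label{upper}
For each $\omega\in V^*$, we have $Q_t(\omega)=O(t^{Cn\delta^2/\log n})$ as $t\to\infty$.
\end{prop}

We put $\kappa=\frac12\sqrt{\log n}$ and let $B_j\subseteq M$ be the closed ball of radius $\kappa2^j$ at $p$. The logarithm enters through the next lemma. It says that moving the source of the heat flow within $B_j$ costs no more than running the flow itself.

\begin{lem}\label{curve}
Let $\nu_j$ be a probability measure on $B_j$ for each $j\in\mathbb Z$. For $r=(1+\vartheta)2^j$ with $0\le\vartheta\le1$, put
$$\fm_r=P_{r^2}\big((1-\vartheta)\nu_{j-1}+\vartheta\nu_j\big).$$
Then for any tame function $F$ on $M$ and almost every $r$,
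$$\Big|\frac{d}{dr}\int F\,d\fm_r\Big|\le3\sqrt n\,\|\nabla F\|_{L^2(\fm_r)}.$$
\end{lem}

\begin{proof}
By Theorem \ref{heat}(2), differentiating $P_{r^2}$ contributes at most $\sqrt{2n}\,\|\nabla F\|_{L^2(\fm_r)}$. Differentiating $\vartheta$ contributes at most
$$2^{-j}\operatorname{osc}_{B_j}P_{r^2}F\le2\kappa\sup_{B_j}|\nabla P_{r^2}F|.$$
For $x,y\in B_j$, \eqref{harnack} gives $|\nabla P_{r^2}F|^2(x)\le e^{2\kappa^2}P_{r^2}|\nabla F|^2(y)$. We average over $y$ and use $2\kappa e^{\kappa^2}\le\sqrt n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Let $\omega\ne0$. For $\fm=P_t\nu$, with $\nu$ a compactly supported probability measure, let $Q(\fm)$ be the infimum of $\int|\nabla f|^2d\fm$ over tame $f$ of class $\omega$. It is concave in $\fm$, and $Q(P_s\fm)\ge Q(\fm)$. Hence
$$q_j=\sup\{Q(P_{4^j}\nu)\ |\ \operatorname{supp}\nu\subseteq B_j\}$$
is finite, nondecreasing, and at least $Q_{4^j}(\omega)$. It suffices to show that
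$$D:=\limsup_{j\to\infty}(1-q_{j-1}/q_j)\le Cn\delta^2/\kappa^2.$$

Suppose that $D>0$. Choose $j_0$ with $q_{j-1}/q_j\ge1-2D$ for $j>j_0$, and take an arbitrarily large $J$ with $q_{J-1}/q_J\le1-D/2$. We scale $\omega$ so that $q_J=1$, and put $L=\kappa2^{J-1}/\delta$.

If $0<|\gamma|\le L$, then by \eqref{escape} a shortest loop in the class $\gamma$ lies in $B_{J-1}$. Let $\nu$ be its normalized length measure. Integrating $dP_tf$ along the loop gives $\omega(\gamma)^2\le|\gamma|^2Q(P_t\nu)$. Therefore
\begin{equation}\label{NL}
N_L(\omega)^2\le q_{J-1}\le1-D/2.
\end{equation}

To bound $N_L(\omega)$ from below, we use the Hopf--Lax functions
$$U^\pm(x,s)=\max_{\gamma\in\Gamma}\Big\{\pm\omega(\gamma)-\frac{d(x,\gamma\tp)^2}{2s}\Big\},\qquad s>0.$$
By \eqref{doubling}, they are tame, locally uniformly in $s$. They satisfy $\partial_sU^\pm=\frac12|\nabla U^\pm|^2$ almost everywhere. The sum $F=U^++U^-$ is a function on $M$, while $G=(U^+-U^-)/2$ has class $\omega$. We have
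$$\partial_sF=|\nabla G|^2+\tfrac14|\nabla F|^2,\qquad F\ge-\varrho^2/s.$$
Let $S=L/4$. For $|\gamma|>L$, \eqref{doubling} and \eqref{NL} give $|\omega(\gamma)|\le|\gamma|^2/(2S)$. It follows that $F(p,S)\le SN_L(\omega)^2$.

For $j\ge j_0$, choose $\nu_j$ on $B_j$ with $Q(P_{4^j}\nu_j)\ge q_j-D/8$. For $j<j_0$, let $\nu_j=\delta_p$. Let $\fm_r$ be as in Lemma \ref{curve}, and let $r_*=2^{J+1}$. By concavity and monotonicity,
$$1-Q(\fm_{r_*})\le D/8,\qquad1-Q(\fm_r)\le CD\big(1+\log(r_*/r)\big)\quad\text{for }2^{j_0+1}\le r\le r_*.$$
For a small $\eta>0$, put $r(s)=r_*\min\{1,s/(\eta S),(S-s)/(\eta S)\}$. By Lemma \ref{curve}, for almost every $s\in(0,S)$,
\begin{align*}
\frac{d}{ds}\int F\,d\fm_{r(s)}&\ge Q(\fm_{r(s)})+\tfrac14\|\nabla F\|^2-3\sqrt n\,|r'|\,\|\nabla F\|\\
&\ge Q(\fm_{r(s)})-9n|r'|^2,
\end{align*}
with norms in $L^2(\fm_{r(s)})$. The integral is at least $-2nr(s)^2/s$ for small $s$, and it tends to $F(p,S)$ as $s\to S$. We integrate over $(0,S)$ and use $r_*/S=16\delta/\kappa$ to obtain
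$$N_L(\omega)^2\ge1-\frac D8-C\eta D-2^{j_0-J}-\frac{Cn\delta^2}{\eta\kappa^2}.$$
Fix $\eta$ with $C\eta\le1/8$. Comparing with \eqref{NL} and letting $J\to\infty$, we get the desired bound for $D$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We have only used $\dim M\le n$. After decreasing $c$, it thus suffices to treat large $n$. Suppose that $\pi_1(M)$ is not virtually abelian and $E(M,p)<\delta\le n^{-3/4}$. Since $\|\Omega\|_t$ is monotone, Proposition \ref{lower} shows that it grows at least like $t^{c/n}$. For a fixed basis $\{\omega_i\}$ of $V^*$, we have $\|\Omega\|_t=O(\max_iQ_t(\omega_i))$. Proposition \ref{upper} now gives $c/n\le Cn\delta^2/\log n$; that is, $\delta\ge c'\sqrt{\log n}/n$.
\end{proof}

\section{Examples with positive Ricci curvature}\label{sec_ex}

We turn to Theorem B and start afresh with notation, keeping only that of Section 1.3. Three large universal constants $B\ll K\ll A$ are chosen in this order, and then $n$ is taken large. The constants $c,C$ are independent of $B,K,A,n$. With $C_0$ from Lemma \ref{helix}, we put
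\begin{gather*}
m=2\lceil C_0\log n\rceil,\qquad k=n-m-3,\qquad\alpha=A/n,\\
N^2=n/(Km),\qquad\Lambda=\exp(m^{1/4}),\qquad\kappa=\sqrt\alpha/\Lambda.
\end{gather*}
Note that $\Lambda$ grows faster than any power of $m$ and slower than any power of $n$.

\begin{lem}\label{helix}
There are universal constants $C_0,R\ge100$ with the following property. For some skew matrix $S$ with $\|S\|\le1$ and some $x_0\in\R^m$ with $|x_0|=2R$, the curve $\mathcal C(t)=e^{tS}x_0$ has unit speed and is closed of length $\ell\ge n^{50}$. Its normal injectivity radius and its distance from the first coordinate axis are at least $100$.
\end{lem}

\begin{proof}
Let $Q=n^{50}$, and choose $q_1,\dots,q_{m/2}$ independently and uniformly from $\{Q,\dots,2Q\}$. For $1/(2Q)\le t\le\pi$, summing a geometric series shows that the mean of $\cos(q_jt)$ is at most $1-c$. We apply Hoeffding's inequality on a net of $CQ$ values of $t$. For $C_0$ large, this gives a choice with $\frac2m\sum_j\cos(q_jt)\le1-c/2$ on the whole range.

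The curve $\sqrt{2/m}\,(e^{iq_jt})_j$ lies on the unit sphere of $\mathbb C^{m/2}$. It has length at least $Q$ and curvature at most $4$. Its chord length has positive derivative for $0<t\le1/(2Q)$, and is at least $c$ for $1/(2Q)\le t\le\pi$. Thus its normal injectivity radius is at least $c$. We scale it by $2R$ and parametrize by arclength.
\end{proof}

\noindent\textbf{5.1 The background metric}

On $X=\R^k\times\R^m\times H$, let $r$ be the radial coordinate of $\R^k$ and $x$ the coordinate of $\R^m$. Our metric has the form
$$g=dr^2+f(r)^2ds_{k-1}^2+g_r,\qquad f(r)=r(1+r^2)^{-1/4},$$
where $g_r$ is an $H$-invariant metric on $\R^m\times H$. Fix a smooth nondecreasing function $\xi$ of $|x|$, with profile independent of $n$, such that $\xi=1$ for $|x|\le3R$ and $\xi(4x)=4\xi(x)$ for $|x|\ge R$. We put
$$\tau=r^2/N^2,\qquad\zeta=\tau+\sqrt{\tau^2+\xi^2},\qquad s=\sqrt{r^2+\zeta}.$$
The \textit{background metric} is given by
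$$g_r=\zeta^{-1}|dx|^2+s^{-2\alpha}|dv|^2+B^2s^{-2-4\alpha}\theta^2.$$
By the \textit{$j$-th units}, where $j\ge0$, we mean the metric $4^{-j}g$ in the coordinates
$$\big(2^{-j}r,\ 4^{-j}x,\ 2^{-j(1+\alpha)}v,\ 4^{-j(1+\alpha)}z\big),$$
with $s$ replaced by $2^{-j}s$ and $\tau,\xi,\zeta$ divided by $4^j$. On $\{|x|\ge R\}$, the background $dr^2+g_r$ has the same expression in all units.\\

\noindent\textbf{5.2 The tubes}

Let $y=\operatorname{dist}(x,\mathcal C)$, and let $T_j$ be the set $\{y\le12\}$ in the $j$-th units. These tubes are disjoint. We modify $g_r$ on each $T_j$ by the same formulas in the $j$-th units, in which $\xi=1$ on the tube. Writing $x=e^{tS}(x_0+u)$ with $u\perp Sx_0$, we have $y=|u|$ and
$$|dx|^2=|du+S'u\,dt|^2+J^2dt^2.$$
Here $S'$ is skew, and $J\in[1/2,2]$ is an affine function of $u$.

Fix a smooth nonincreasing $\phi$ with $\phi=1$ on $(-\infty,0]$, $\phi=0$ on $[1,\infty)$, and $|\phi'|\le2$. Fix a smooth convex $\Psi$ that vanishes on $(-\infty,0]$ and has $\Psi(1)=1$. Let $\beta(\cdot)=\phi(\cdot-1)e^{-m\Psi(\cdot)}$. Then $\beta$ is nonincreasing and, up to additive errors $n^{-10}$,
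\begin{equation}\label{beta}
|\beta'|\le Cm\beta,\qquad|\beta''|\le Cm^2\beta,\qquad\beta''\le Cm|\beta'|.
\end{equation}
We define the following functions of $(\tau,y)$:
\begin{align*}
\chi_i&=\phi(y-3-i)\,\phi(\tau-i)\quad(i=1,2,3),&\Upsilon&=(\tau+m^{-4})^{-1/4},\\
w&=w_0\,\beta\big((y-6)^2+\tau-16\big),&w_0&=m^{-1}\exp(-\Upsilon^{-2}),\\
\tilde s&=s\,(s_0/s)^{\phi(y-4)},&s_0^2&=s^2+N^2\phi(\tau)/4,\\
\lambda&=e^{\psi}\Lambda^{2\chi_2},&\psi&=3\Upsilon\chi_1,
\end{align*}
$$a=\zeta^{-1/2}e^{w_0\chi_3},\qquad h_1=\tilde s^{-\alpha}e^w,\qquad h_2=h_1e^\psi,\qquad h_3=B\tilde s^{-1-2\alpha}e^{w+\psi}.$$
Let $\Theta(t)=\frac{\alpha m}{\kappa}\cdot\frac{\ell}{2\pi}\sin(2\pi t/\ell)$, and put
\begin{gather*}
\omega^1=\cos\Theta\,dv_1+\sin\Theta\,dv_2,\qquad\omega^2=-\sin\Theta\,dv_1+\cos\Theta\,dv_2,\\
\omega^3=\theta,\qquad\eta=dt-\kappa\chi_3\,\omega^1.
\end{gather*}
On the tube, we set
\begin{equation}\label{metric}
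g_r=a^2\big(|du+S'u\,\eta|^2+\lambda^2J^2\eta^2\big)+\sum_{i=1}^3h_i^2(\omega^i)^2.
\end{equation}
This agrees with the background for $y\ge11$ and for $\tau\ge18$, so $g$ is smooth and $H$-invariant. It is complete, because $s$ is Lipschitz and is proper on $\R^k\times\R^m$. Outside the tubes, we put $w=0$ and let $h_i$ denote the background coefficients.

The purpose of \eqref{metric} is as follows. On the axis $\{r=y=0\}$, horizontal motion in the direction $\Theta(t)$, accompanied by the drift $\eta=0$, is as cheap as it is at $r\approx N/2$ in the background. The factor $e^\psi$ lets the curvature of $H$ be small there without making the center short. The factor $e^w$ is the wall.

All of $a,\lambda,h_i$ are nonincreasing in $\tau$. The quantity $\log(s_0/s)$ vanishes for $\tau\ge1$ and is at most $\frac12\log(1+\min\{N^2,1/\tau\})$. Considering $\tau\le m^{-4}$ and $\tau\ge m^{-4}$ separately, we find
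\begin{equation}\label{ratio}
\log(s_0/s)\le m,\qquad(1+2\alpha)\log(s_0/s)\le3\Upsilon,\qquad h_3\ge Bs^{-1-2\alpha}.
\end{equation}

\begin{prop}\label{ricci}
The metric $g$ has $\Ric>0$.
\end{prop}

\begin{proof}
We compute for $r>0$; the bounds persist at $r=0$. The operator $\cD=(k-1)(f'/f)\partial_r$ is $\partial_\tau$ times a factor in $[Km/2,2Km]$. We also have $-f''/f\ge1/(4+4r^2)$. Both statements hold in all units.

Since the volume density of $g_r$ is nonincreasing, $\Ric\ge-f''/f$ on the sphere directions. They have no mixed terms with their orthogonal complement, on which
\begin{equation}\label{ric0}
\Ric=\Ric(dr^2+g_r)-(k-1)\frac{f''}{f}dr^2-\frac12\cD g_r.
\end{equation}
Suppose for now that $g_r=b+\sum h_i^2(\omega^i)^2$, where $b$ is a metric in the variable $x$ and $\Theta$ is constant. Let $e_i$ be the unit vectors dual to $h_i\omega^i$. Then \eqref{ric0} is block diagonal, with
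\begin{gather}
\Ric(e_i,e_i)=\mp\frac{h_3^2}{2h_1^2h_2^2}-\cD\log h_i-\Delta\log h_i-\langle\nabla\log h_i,\nabla\log(h_1h_2h_3)\rangle,\label{ric1}\\
\Ric|_{(r,x)}=\Ric(dr^2+b)-(k-1)\frac{f''}{f}dr^2-\frac12\cD b-\sum_i\frac{\nabla^2h_i}{h_i}.\label{ric2}
\end{gather}
The sign is $-$ for $i=1,2$, and the derivatives are those of $dr^2+b$.

\textbf{Step 1: the background.} We have $\cD\log s\ge n/(4s^2)$ and, in operator norm, $|\nabla\log s|^2+|\nabla^2\log s|\le C/s^2$. Thus \eqref{ric1} is at least $(A/4-B^2/2-C\alpha m)/s^2$ for $i=1,2$, and at least $(n/4-Cm)/s^2$ for $i=3$.

The two middle terms of \eqref{ric2} are at least $cn(1+r^2)^{-1}dr^2+cKm\zeta^{-1}b$. The Euclidean derivatives of $\zeta$ satisfy $|\partial_x\zeta|\le C$ and $|\partial_x^2\zeta|\le C/\zeta$. Hence the $rr$, $rx$, and $xx$ blocks of the other terms are bounded by $Cm$ times $(1+r^2)^{-1}$, $((1+r^2)\zeta)^{-1/2}$, and $\zeta^{-1}$, respectively. So $\Ric>0$.

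In the remaining steps, we work in a tube with $\tau\le18$.

\textbf{Step 2: $\eta=dt$ and $\Theta$ constant.} We show that
\begin{equation}\label{margin}
\Ric(e_1,e_1)\ge\alpha,\quad\Ric(e_2,e_2)\ge\alpha+\psi,\quad\Ric(e_3,e_3)\ge1,\quad\Ric|_{(r,x)}\ge1.
\end{equation}
The term $-\cD\log h_i$ is a combination, with nonnegative coefficients, of
\begin{equation}\label{gain}
\begin{gathered}
\cD\log\tilde s\ge cn/\tilde s^2\ge cKm,\qquad-\cD\psi\ge cKm\psi,\\
-\cD w\ge cK(m\Upsilon^2w+|\beta'|).
\end{gathered}
\end{equation}
The first inequality holds for $s$ and for $s_0$, and hence for their geometric mean $\tilde s$. We check that the negative terms in \eqref{ric1} use only a small fraction of these.

The first term is at most $B^2/\tilde s^2$ in absolute value, and $B^2\ll A=\alpha n$.

For the terms with $r$-derivatives, we use $\partial_r^2=2N^{-2}(\partial_\tau+2\tau\partial_\tau^2)$. Each $F\in\{\log\tilde s,\psi,w\}$ satisfies $\tau|F_{\tau\tau}|\le m^C|F_\tau|+C$, and $\tau|\partial_\tau\log(a^m\lambda h_1h_2h_3)|\le m^C$. So these terms are at most $o(1)|\cD\log h_i|+CN^{-2}$. This is acceptable because $N^{-2}=\alpha Km/A$.

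For the terms with $x$-derivatives, we use
$$\Delta_bF(y)=a^{-2}\Big(F''+\Big(\frac{m-2}{y}+\partial_y\log(a^{m-2}\lambda J)\Big)F'\Big).$$
The $h_i$ depend on $y$ only in two disjoint regions. Where $\beta'\ne0$, we have $y\ge1$, and among the functions of $(\tau,y)$ above only $w$ depends on $y$. By \eqref{beta}, the loss there is at most $C|\beta'|+n^{-9}$. On $\{4\le y\le5,\ \tau\le2\}$, we have $w=w_0\ge c/m$. By \eqref{ratio}, there $h_2$ and $h_3$ are nonincreasing in $y$, and $|\partial_y\log h_1|\le C\alpha m$. So the term containing $(m-2)/y$ has a favorable sign or is $o(1)$, and the loss is at most $C\Upsilon^2$. For $K$ large, $-\cD w$ covers both losses. This proves the first three inequalities in \eqref{margin}.

The two middle terms of \eqref{ric2} are at least
$$cKm\,dr^2+cK(m+\Upsilon^2\chi_3)\,b.$$
For $y\le6$, $a$ is independent of $x$, and $b=a^2(|d\bar u|^2+(\lambda J)^2dt^2)$ in Fermi coordinates $(t,\bar u)$ along $\mathcal C$. Up to the factor $a^{-2}$, the Ricci curvature of $b$ is $-\nabla_{\bar u}^2(\lambda J)/(\lambda J)$ on the normal disks and $-\Delta_{\bar u}(\lambda J)/(\lambda J)$ in the $t$-direction. Here $\partial_y\lambda\le0$, and the first two $y$-derivatives of $\log\lambda$ are bounded by $C(\Upsilon\chi_3+m^{1/4})$. For $y\ge6$, $b$ is conformally flat and the $x$-derivatives of $\log a$ are $O(1/m)$. Also, $|\nabla w|\le C$ and $|\nabla^2w|\le Cm$.

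Thus the remaining terms of \eqref{ric2} have $xx$ block at least $-C(m+\Upsilon^2\chi_3)b$. Their $rr$ and $rx$ blocks are bounded by $C(1+\Upsilon\chi_3)$, since the derivatives involving $r$ are $O(1)$ for $\log\tilde s$ and $O(m^C/N)$ for $\log a,\log\lambda,\psi,w$. This proves \eqref{margin}.

\textbf{Step 3: $\eta=dt$ and $\Theta$ variable.} Let $G$ be the matrix of $h_1^2(\omega^1)^2+h_2^2(\omega^2)^2$ in the basis $dv_1,dv_2$. The derivatives of $\Theta$ enter the Ricci tensor only in two places: through $-\frac12\operatorname{div}(G^{-1}\nabla G)$ on $\operatorname{span}(e_1,e_2)$, with the divergence weighted by $f^{k-1}h_1h_2h_3$, and through $-\frac14\operatorname{tr}(G^{-1}dG)^2$ on the $(r,x)$ block. Since $\nabla\Theta$ is orthogonal to $\nabla r$ and $\nabla y$, the new terms are
$$\mp\sinh(2\psi)|\nabla\Theta|^2,\qquad\sinh\psi\,\Delta\Theta,\qquad-2\sinh^2\!\psi\;d\Theta^2.$$
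They appear in $\Ric(e_i,e_i)$ for $i=1,2$, in $\Ric(e_1,e_2)$, and in $\Ric|_{(r,x)}$, respectively.

We have $|\nabla\Theta|\le C\Lambda m\sqrt\alpha/\lambda$ and $|\Delta\Theta|\le C\Lambda m\sqrt\alpha/\lambda^2$. Wherever $\psi\ne0$, $\lambda=e^\psi\Lambda^2$. So the three terms are $o(\alpha)$, $o(\sqrt\alpha)\min\{\psi,1\}$, and $o(\alpha)$. By \eqref{margin}, $\Ric\ge\alpha/2$ on $\operatorname{span}(e_1,e_2)$, and $\Ric\ge1/2$ on the other two blocks.

\textbf{Step 4: the drift.} We keep $\Theta$ fixed and regard the coefficient $\kappa$ in $\eta$ as a parameter. Consider the orthonormal coframe
$$dr,\qquad a(du+S'u\,\eta),\qquad a\lambda J\eta,\qquad h_i\omega^i.$$
The parameter enters its structure equations only through
\begin{gather*}
d\eta=-\kappa(d\chi_3\wedge\omega^1+\chi_3\,d\omega^1),\\
d\omega^1=\Theta'(\eta+\kappa\chi_3\omega^1)\wedge\omega^2,\qquad d\omega^2=-\Theta'\eta\wedge\omega^1.
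\end{gather*}
Now $\lambda=1$ on the support of $d\chi_3$, $1\le\lambda e^{-\psi}\le\Lambda^2$, and $\Lambda^2(|\Theta'|+|\Theta''|)\le1$. Hence the structure functions and their derivatives along the dual frame are polynomials in $\kappa$ of bounded degree with coefficients $O(m^C)$. The term $\cD g_r$ depends on $\kappa$ only through $\kappa\cD\chi_3$. So each component of \eqref{ric0} in this frame differs from its value at $\kappa=0$ by a polynomial of the same kind without constant term.

The automorphism $(v,z)\mapsto(-v,z)$ changes $\kappa$ to $-\kappa$ and reverses $e_1$ and $e_2$. Therefore the components on $\operatorname{span}(e_1,e_2)$ are even in $\kappa$, and they change by $O(m^C\kappa^2)=o(\alpha)$. The whole tensor changes by $O(m^C\kappa)=o(\sqrt\alpha)$. By Step 3, it remains positive definite.
\end{proof}

\section{Escape rate of the examples}\label{sec_rate}

Let $\Gamma\subseteq H$ be the integer Heisenberg lattice, $M=\Gamma\backslash X$, and $\tp=(0,0,e)$. Let $\sigma$ be any minimal geodesic from $\tp$ to $\gamma\tp$, where $|\gamma|$ is large. We show that $\sigma$ runs along one tube and stays at the scale of that tube.

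In the $j$-th units, $T_i$ has scale $\rho_i=2^{i-j}$. We parametrize $\sigma$ by arclength on $[0,L]$ and put
$$h_0=(1+N^2/4)^{-\alpha/2},\qquad\nu=h_0/h_1,\qquad D=h_0\,d_{cc}(e,\gamma),\qquad L_0=\frac{1}{\alpha\sqrt m}.$$
Thus $h_0=1+o(1)$, and $\nu=1$ on the axis of $T_j$. The \textit{valley} $U_i\subseteq T_i$ is the set $\{\tau\le1,\ y\le3,\ w\le\alpha m\}$ in the $i$-th units. We have $\nu\ge(s/N)^\alpha e^{-w}$ everywhere. By \eqref{ratio},
\begin{equation}\label{speed}
\nu\le\Big(\frac{4s^2}{N^2}+\rho_i^2\Big)^{\alpha/2}e^{-w}\ \text{ on }T_i,\qquad\nu\le\Big(\frac{2s}{N}\Big)^\alpha\ \text{ outside }\bigcup_iU_i.
\end{equation}

The cost of crossing the wall is
$$W(\tau)=\int_0^{12}\sqrt{1-e^{-2w}}\;a\,dy\le Cm^{-1/2}.$$
For $\tau\le1$, we have $|\partial_\tau w|\le\tau^{-1/2}w+|\partial_yw|$ and $|\partial_\tau\log a|\le C\tau^{-1/2}$. The total variation of $\sqrt{1-e^{-2w}}$ in $y$ is at most $Cm^{-1/2}$. Therefore
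\begin{equation}\label{melt}
W(\tau)\ge W(0)-C\sqrt{\tau/m}\qquad\text{for }\tau\le1.
\end{equation}

\begin{lem}\label{road}
If $m^{-1/4}L_0\le D\le n^2$, then $L\le D+2W(0)+C\sqrt{\alpha m}$.
\end{lem}

\begin{proof}
We build a competitor in $\{r=0\}$. Consider the following path in $\R^m$. It runs along the first coordinate axis to $|x|=5R/2$, then along that sphere, and then radially inward to $\mathcal C$. It has length at most $C$ and meets no tube other than $T_j$. Applying $e^{tS}$, we can make it end at any point of $\mathcal C$. The competitor goes in along such a path, runs along the axis, and returns along such a path. Meanwhile, its $H$-component follows a minimal $d_{cc}$-geodesic from $e$ to $\gamma$.

We first ignore $\eta$ and the difference between $h_1$ and $h_2$. On the way in and out, we take
$$h_1|\dot v|=\mu:=\nu'/\sqrt{1-\nu'^2},\qquad\nu'=\min\{\nu,\sqrt{1-\alpha m}\},$$
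per unit length of the path in $\R^m$. Then $h_0|\dot v|=\nu\mu$, and these two parts use at most $C(\alpha m)^{-1/2}<D$ of the total $\int h_0|\dot v|=D$. The rest is spent on the axis, where $\nu=1$. So the length exceeds $D$ by the integral over the two paths of
\begin{align*}
\sqrt{1+\mu^2}-\nu\mu&\le\sqrt{1-\nu^2}+\sqrt{\alpha m}\\
&\le\sqrt{1-e^{-2w}}+C\sqrt{\alpha(m+|\log s|)}.
\end{align*}
This integral is at most $2W(0)+C\sqrt{\alpha m}$.

For $y\ge6$, we have $h_1=h_2$ and $\lambda=1$, and $\eta$ adds at most $C\kappa\sqrt m$ to the length. For $y\le6$, we let $t$ vary by $\dot t=\kappa|\dot v|$ and move $v$ in the direction $\Theta(t)$. Then $\eta=\omega^2=0$, so the length is as computed. It remains to choose the entry value $t_0$ so that this curve approximates the arc it replaces.

That arc has direction $\vartheta_0+\vartheta_1(t-t_0)$, where $|\vartheta_1|\le2\pi/(\kappa D)\le\alpha m/\kappa$. Choose $t_1$ with $|\Theta'(t_1)-\vartheta_1|\le n^{-12}\le|\Theta'(t_1)|$. Since $|\Theta''|\le n^{-49}$, there is $t_0$ within $Cn^{12}$ of $t_1$ with $\Theta(t_0)\equiv\vartheta_0$ modulo $2\pi$. The two directions then differ by at most $n^{-8}$ throughout. Hence the endpoints have $d_{cc}$-distance at most $CDn^{-4}\le Cn^{-2}$. We correct this error at $y=6$ on the way out.
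\end{proof}

Next, we bound $L$ from below. Along $\sigma$, let
$$q^2=1-h_1^2|\dot v|^2-\tfrac12h_3^2\,\theta(\dot\sigma)^2,\qquad\bar s=\max\{1,\max_\sigma s\}.$$
We have $|\dot s|\le Cq$ everywhere, and $q^2\ge a^2\dot y^2+c\dot s^2$ on $T_j$. When $D$ is comparable to $L_0$, Lemma \ref{road} gives $\bar s\le CD$. Then \eqref{ratio} gives $h_1/h_3\le C\bar s/B$. By \eqref{dido} and the Cauchy--Schwarz inequality,
\begin{equation}\label{progress}
D\le\Big(1+\frac{C\bar s^2}{B^2D^2}\Big)\int_0^L\nu\sqrt{1-q^2}.
\end{equation}
We will also use that for $\tilde\nu,q\in[0,1]$,
\begin{equation}\label{loss}
1-\tilde\nu\sqrt{1-q^2}\ \ge\ \max\big\{q\sqrt{1-\tilde\nu^2},\ q^2/2,\ 1-\tilde\nu\big\}.
\end{equation}
Suppose that $\sigma$ crosses the part $\{3\le y\le4\}$ of $T_i$ with $r\le N\rho_i$, and that $\tilde\nu\le e^{-w}$ there. Since $w\ge c/m$ on this part, the integral over the crossing satisfies
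\begin{equation}\label{cross}
\int\big(1-\tilde\nu\sqrt{1-q^2}\big)\ge c\rho_im^{-1/2}.
\end{equation}

\begin{lem}\label{coarse}
The geodesic $\sigma$ meets a valley. If $U_j$ is the one with the largest index, then in the $j$-th units,
$$cL_0\le D,L\le CL_0,\qquad\bar s^2\le C\alpha L^2\le C(K/A)N^2.$$
\end{lem}

\begin{proof}
We begin in units with $L_0\le D\le4L_0$. By Lemma \ref{road}, $L\le(1+C\alpha)D$. Since $\nu\le1+o(1)$ on $\sigma$ and $B$ is large, \eqref{progress} gives $L\ge D/2$.

Let $\rho$ be the largest $\rho_i$ such that $\sigma$ meets $U_i$, or $0$ if there is none. Let $\Xi=\max\{\rho,\bar s/N\}$. By \eqref{speed}, $\tilde\nu=(3\Xi)^{-\alpha}\nu$ is at most $1$ on $\sigma$, and at most $e^{-w}$ in the tube of scale $\rho$. By \eqref{progress},
$$\int_0^L\big(1-\tilde\nu\sqrt{1-q^2}\big)\le\alpha D(C+\log\Xi)+\frac{C\bar s^2}{B^2L}.$$
The left side is at least $\frac12\int q^2\ge c(\bar s-1)^2/L$. If $\Xi=\rho$, it is also at least $c\rho\alpha D$ by \eqref{cross}. Since $B$ is large and $\alpha L_0^2=(K/A)N^2$, we obtain
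$$c\,\frac AK\cdot\frac{\bar s^2}{N^2}+c\rho\,\mathbf 1_{\{\Xi=\rho\}}\le C+\log\Xi.$$
This forces $c\le\Xi\le C$ and $\bar s^2\le C(K/A)N^2$. As $A/K$ is large, $\Xi=\rho$. Passing to the units of that valley changes $D$, $L$, and $\bar s$ by bounded factors.
\end{proof}

From now on, we use the units of Lemma \ref{coarse}. Let $l_1$ and $l_2$ be the first and last times at which $\sigma\in U_j$. We put
$$I=[0,l_1)\cup(l_2,L],\qquad\hat s=\max\{1,\sup_Is\},$$
$$\tilde\nu=\frac{\nu}{1+2\alpha\bar s^2/N^2},\qquad\cL=1-\tilde\nu\sqrt{1-q^2}.$$
By \eqref{speed}, along $\sigma$ we have $\tilde\nu\le e^{-w}$ on $T_i$ for $i\le j$, and $1-\tilde\nu^2\ge\alpha/2$ outside $U_j$.

\begin{lem}\label{fine}
We have $\hat s\le C$ and $\int_{l_1}^{l_2}\cL\le C\sqrt{\alpha m}$.
\end{lem}

\begin{proof}
By Lemma \ref{road} and \eqref{progress},
\begin{equation}\label{total}
\int_0^L\cL\le2W(0)+C\sqrt{\alpha m}+C\Big(\frac1{B^2}+\frac KA\Big)\frac{\bar s^2}{L}.
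\end{equation}
Suppose that $1-\tilde\nu^2\ge\delta$ on $I$, where $\alpha/2\le\delta\le\alpha m$. Let $I'\subseteq I$ be the set of times spent outside $T_j$. By \eqref{loss} and the Cauchy--Schwarz inequality,
\begin{align*}
\cL&\ge\tfrac12\cL+c\sqrt\delta\,|\dot s|&&\text{on }I',\\
\cL&\ge(1-e^{-2w}-\alpha m)_+^{1/2}\,a|\dot y|+c\sqrt\delta\,|\dot s|&&\text{on }I\setminus I'.
\end{align*}
Each component of $I$ crosses from $y=12$ to $U_j$ with $\tau\le\hat s^2/N^2$. Both $w$ and $a$ are nonincreasing in $\tau$, and $w$ is nondecreasing in $y$ for $y\le6$. Hence, by \eqref{melt}, the term with $|\dot y|$ contributes on each component at least
$$W(\hat s^2/N^2)-C\sqrt{\alpha m}\ge W(0)-C\sqrt{K/A}\,\sqrt\alpha\,\hat s-C\sqrt{\alpha m}.$$
Moreover, Lemma \ref{coarse} and $\cL\ge c\dot s^2$ give
$$\frac{\bar s^2}{L}\le\frac{2\hat s^2}{L}+\frac{2(\bar s-\hat s)^2}{L}\le C\sqrt\alpha\,\hat s+C\int_{l_1}^{l_2}\cL.$$
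We insert these estimates in \eqref{total}. Since $B$ and $A/K$ are large, we obtain
\begin{equation}\label{budget}
\sqrt\delta\,\hat s+\int_{I'}\cL+\int_{l_1}^{l_2}\cL\le C\sqrt{\alpha m}.
\end{equation}

Taking $\delta=\alpha/2$, we get the integral estimate and $\hat s\le C\sqrt m$. Then \eqref{cross} and \eqref{budget} show that during $I$, $\sigma$ meets no valley with $n^{-1/4}\le\rho_i<1$. By \eqref{speed},
$$\tilde\nu^2\le(Cm/N^2+n^{-1/2})^\alpha\le1-c\alpha m\qquad\text{on }I.$$
So \eqref{budget} holds with $\delta=c\alpha m$, and $\hat s\le C$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{ricci}, it remains to bound $E(M,p)$. We first show that $s\le C$ along all of $\sigma$. By Lemmas \ref{coarse} and \ref{fine} and \eqref{cross}, $\sigma|_{[l_1,l_2]}$ stays in the part $\{y\le4,\ \tau\le1/2\}$ of $T_j$. There $\chi_1=\chi_2=\chi_3=1$, $\tilde s=s_0$, and $\psi\ge2$. Hence $|\partial_\tau\log h_1|\le C\alpha+m^Cw$. The other coefficients in \eqref{metric} have logarithmic $\tau$-derivatives bounded by $m^C$, and the squares of the corresponding components of $\dot\sigma$ sum to at most $2q^2$. By \eqref{loss},
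$$|\partial_\tau g_r(\dot\sigma,\dot\sigma)|\le C\alpha+m^C\cL.$$

By $O(k)$-symmetry, the $\R^k$-component of $\sigma$ stays on a line through the origin. Taking $r$ as a signed coordinate on this line, the geodesic equation reads
$$\ddot r=N^{-2}r\,\partial_\tau g_r(\dot\sigma,\dot\sigma).$$
Therefore $\bar r=\max_{[l_1,l_2]}|r|$ satisfies
$$\bar r\le\hat s+L\int_{l_1}^{l_2}|\ddot r|\le\hat s+\bar r\,\frac{L}{N^2}\big(C\alpha L+m^C\sqrt\alpha\big)\le\hat s+\bar r\Big(\frac{CK}{A}+o(1)\Big).$$
Thus $\bar r\le2\hat s\le C$, and $s\le C$ along $\sigma$.

We return to the original units. Any point of $X$ is within distance $Cs$ of $H\tp$. To see this, move to $r=0$ and then move $x$ radially to the origin, composing with rotations $e^{tS}$ so that the coordinate $t$ stays constant inside each tube. The second part has length at most $C\int\xi^{-1/2}\,d|x|\le Cs$. Since $\Gamma\backslash H$ is compact, $\sigma$ stays within $C2^j+O(1)$ of $\Gamma\tp$. On the other hand, $|\gamma|$ is comparable to $2^jL_0$. Letting $|\gamma|\to\infty$, we conclude that
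$$E(M,p)\le\frac{C}{L_0}=C\alpha\sqrt m\le CA\,\frac{\sqrt{\log n}}{n}.\qedhere$$
\end{proof}

\end{document}
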